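\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\codim}{\operatorname{codim}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Asymptotics of Weyl and Bernstein Numbers for Sobolev Spaces with Dominating Mixed Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen determined the order of the Weyl and Bernstein numbers of the embeddings $S^t_pH((0,1)^d)\to L_q((0,1)^d)$. We give a short proof of his theorems in their full range of parameters. The upper bounds are reduced to two estimates for Bernstein numbers. One follows from the Borsuk--Ulam theorem and the other from a trace identity.
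\end{abstract}

\section{Introduction}

Let $T:X\to Y$ be a bounded linear operator between Banach spaces, and let $a_n(T)$ be its distance from the operators of rank less than $n$. The Weyl numbers of $T$ are
\[
x_n(T)=\sup\{a_n(TA):\ \|A:\ell_2\to X\|\le 1\}.
\]
They are due to Pietsch \cite{Pi80}, who used them to estimate eigenvalues. For embeddings of isotropic spaces their order is classical, see \cite{Ko,Lu}. Nguyen and Sickel \cite{NS} treated tensor product Besov spaces.

The Bernstein numbers of $T$ are
\[
b_n(T)=\sup_{\dim E=n}\ \inf_{0\ne x\in E}\frac{\|Tx\|}{\|x\|},
\]
where $E$ runs through the subspaces of $X$. They are not additive \cite{Pi08}, so they cannot be estimated by splitting $T$ into blocks. Galeev \cite{Ga} found their order for periodic Sobolev classes of sufficiently large mixed smoothness. Besov spaces are studied in \cite{Ng2}.

Let $\Omega=(0,1)^d$. Nguyen \cite{Ng1} found the order of both sequences for the embedding $S^t_pH(\Omega)\to L_q(\Omega)$, apart from one limiting value of $t$. His is the only proof of the full result that we know. It treats the Weyl numbers in five separate theorems, using a decomposition into blocks, the Weyl and Bernstein numbers of $\ell_p^m\to\ell_q^m$, $(r,2)$-summing norms, duality of widths, complex interpolation and the results of \cite{NS}. The upper bounds for Bernstein numbers are then deduced from an inequality of Pietsch \cite{Pi08} and from the order of the entropy numbers \cite{Vy}.

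We go in the opposite direction and estimate the Bernstein numbers first. Only two cases are needed. For $p<q$ the Borsuk--Ulam theorem produces, in every subspace of large dimension, an element to which a refined Sobolev inequality applies. For $q=2<p$ we compute the trace of an orthogonal projection. The remaining upper bounds, including those for Weyl numbers, follow by linear truncation and the inequalities of H\"older and Sobolev. All lower bounds come from one family of subspaces.

Besides the wavelet description of the spaces and the definitional properties in Section~\ref{sec-pro}, we quote three classical theorems: the Borsuk--Ulam theorem, the Fefferman--Stein maximal inequality, and the existence of Euclidean sections of $\ell_r^m$. No result on widths or entropy numbers of function classes is used. The origins of the individual ideas are given in Remark~\ref{credit}.

Section~\ref{sec-main} states the theorems. Sections~\ref{sec-pro} and \ref{sec-fun} collect the standard tools. The argument itself is in Section~\ref{sec-seq}, which deals with sequence spaces, and Section~\ref{sec-proof} carries it over to functions.

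\subsection*{Notation}
Scalars are complex, $a_+=\max(a,0)$, and $\chi_I$ and $|I|$ are the indicator function and the measure of a set $I$. Constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d$ and on the smoothness and integrability parameters. The symbol $\omega_n$ stands for either of $x_n$, $b_n$. Throughout, $n\ge2$ and
\[
N=\frac{n}{(\log n)^{d-1}},\qquad P=\max(p,2),\qquad Q=\max(q,2).
\]

\section{The main results}\label{sec-main}

We call $(t,p,q)$ \emph{admissible} if $1<p,q<\infty$, $t>(\frac1p-\frac1q)_+$ and, in case $Q<p$,
\[
t\ne t_0:=\frac{1/Q-1/p}{p/2-1}.
\]
The next two statements are Theorems 2.1 and 2.2 of \cite{Ng1}.

\begin{theorem}\label{main1}
For admissible $(t,p,q)$,
\[
x_n\big(id:S^t_pH(\Omega)\to L_q(\Omega)\big)\asymp N^{-\alpha},\qquad
\alpha=\min\Big\{t+\frac1Q-\frac1P,\ \frac{tP}2\Big\}.
\]
\end{theorem}

\begin{theorem}\label{main2}
For admissible $(t,p,q)$,
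\[
b_n\big(id:S^t_pH(\Omega)\to L_q(\Omega)\big)\asymp N^{-\beta},\qquad
\beta=\min\Big\{t+\Big(\frac1Q-\frac1P\Big)_+,\ \frac{tP}2\Big\}.
\]
\end{theorem}

\begin{remark}
Evaluating the minima gives the list of cases in \cite{Ng1}. Note that $t_0=1/p$ if $q\le2<p$, and that $\alpha=\beta$ if $q\le P$.
\[
\begin{array}{l|c|c}
 &\alpha&\beta\\ \hline
p,q\le2 & t & t\\
p\le2\le q & t-1/2+1/q & t\\
2<p\le q & t-1/p+1/q & t\\
q\le2<p,\ t>t_0 & t-1/p+1/2 & t-1/p+1/2\\
2\le q<p,\ t>t_0 & t-1/p+1/q & t-1/p+1/q\\
Q<p,\ t<t_0 & tp/2 & tp/2
\end{array}
\]
\end{remark}

The supplementary results of \cite{Ng1} on $L_\infty$ and $L_1$ take only a few more lines.

\begin{theorem}\label{main3}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $p\le2$ and $t>\frac1p$, or if $p>2$ and $t>\frac1p+\frac12$, then
\[
x_n\big(id:S^t_pH(\Omega)\to L_\infty(\Omega)\big)\asymp n^{1/2}N^{-(t+1/2-1/P)}.
\]
\item[(ii)] Theorems \ref{main1} and \ref{main2} also hold for $q=1$.
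\end{enumerate}
\end{theorem}

\section{Properties of Weyl and Bernstein numbers}\label{sec-pro}

The numbers $\omega_n(T)$ are non-increasing in $n$, are at most $a_n(T)$, and have the ideal property $\omega_n(BTA)\le\|B\|\,\omega_n(T)\,\|A\|$. If $U$ is defined on a Hilbert space, then
\begin{equation}\label{hilb}
x_n(U)=a_n(U)=\inf\{\|U|_F\|:\ \codim F<n\},
\end{equation}
see \cite[Section 2.4]{Pi87}. If the target of $U$ is a Hilbert space too, then $a_n(U)=b_n(U)$ by the min-max principle.

\begin{lemma}\label{inter}
Let $X$ be embedded in a Banach space $Y$ and in a Hilbert space $H$. Suppose that $\|x\|_Y\le\|x\|_H^\theta\|x\|_X^{1-\theta}$ on $X$, where $0<\theta\le1$. Then
\[
\omega_n(id:X\to Y)\le b_n(id:X\to H)^\theta.
\]
\end{lemma}

\begin{proof}
For $b_n$, divide the hypothesis by $\|x\|_X$. For $x_n$, let $\|A:\ell_2\to X\|\le1$. Then $\|Au\|_Y\le\|Au\|_H^\theta$ on the unit ball of $\ell_2$, and \eqref{hilb} gives
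\[
a_n(A:\ell_2\to Y)\le a_n(A:\ell_2\to H)^\theta=b_n(A:\ell_2\to H)^\theta\le b_n(id:X\to H)^\theta.\qedhere
\]
\end{proof}

The Borsuk--Ulam theorem states that an odd continuous map from an $m$-dimensional sphere to $\R^l$, $l\le m$, has a zero \cite{Ma}. We use it in the following form.

\begin{lemma}\label{borsuk}
Let $\phi$ be an odd continuous map from the unit sphere of a normed space of dimension $k+1$ to $\C^m$. If every $\phi(x)$ has at most $k$ non-zero entries, then $\phi$ has a zero.
\end{lemma}

\begin{proof}
The odd map $x\mapsto\big(\sum_{l=1}^m l^j\phi_l(x)\big)_{j=0}^{k-1}$ sends a $(2k+1)$-sphere to $\R^{2k}$, so it vanishes at some $x$. Any $k$ or fewer columns of the Vandermonde matrix $(l^j)$ are linearly independent. Hence $\phi(x)=0$.
\end{proof}

For the lower bounds we quote the theorem on Euclidean sections of Figiel, Lindenstrauss and Milman \cite{FLM}. The case $r=2$ is also due to Kashin \cite{Ka}.

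\begin{lemma}\label{flm}
For $2\le r<\infty$ there are $c,C>0$ such that every $\C^m$ has a subspace of dimension at least $c\,m^{2/r}$ on which
\[
\Big(\frac1m\sum_{j=1}^m|x_j|^r\Big)^{1/r}\le\frac Cm\sum_{j=1}^m|x_j|.
\]
\end{lemma}

For $r>2$ this is usually stated with the quadratic mean on the right, and H\"older's inequality gives the form above. A real subspace $L$ yields the complex subspace $L+iL$.

\section{Function spaces and sequence spaces}\label{sec-fun}

\subsection{Sobolev spaces and wavelets}

Let $1<p<\infty$ and $t\ge0$. The space $S^t_pH(\R^d)$ is defined by the norm
$\|\mathcal F^{-1}[\prod_{\ell}(1+\xi_\ell^2)^{t/2}\mathcal Ff]\|_{L_p}$, so that $S^0_pH=L_p$. The space $S^t_pH(\Omega)$ consists of the restrictions to $\Omega$ and carries the quotient norm.

A \emph{dyadic rectangle} is a set $I=\prod_{\ell=1}^d2^{-\nu_\ell}[m_\ell,m_\ell+1)$ with integers $\nu_\ell\ge0$ and $m_\ell$. Its \emph{shape} is $\nu$ and its \emph{level} is $\mu=\nu_1+\dots+\nu_d$, so $|I|=2^{-\mu}$. For a sequence $\lambda=(\lambda_I)$ and $t\in\R$, $1\le p<\infty$, put
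\[
G_t\lambda=\Big(\sum_I|I|^{-2t}|\lambda_I|^2\chi_I\Big)^{1/2},\qquad \|\lambda\|_{t,p}=\|G_t\lambda\|_{L_p}.
\]
Let $\psi_0,\psi_1$ be a Daubechies scaling function and the associated wavelet. Put $\psi_{0,m}=\psi_0(\cdot-m)$ and $\psi_{j,m}=2^{-1/2}\psi_1(2^{j-1}\cdot-m)$ for $j\ge1$, and let $\Psi_I=\bigotimes_\ell\psi_{\nu_\ell,m_\ell}$. The following is \cite[Theorem 2.12]{Vy} combined with \cite[Theorem 2.3.1]{ST}.

\begin{lemma}\label{wavelet}
Let $1<p<\infty$ and $t\ge0$. If the wavelets have sufficiently high order, then $f\mapsto(|I|^{-1}\langle f,\Psi_I\rangle)_I$ is an isomorphism of $S^t_pH(\R^d)$ onto $\{\lambda:\|\lambda\|_{t,p}<\infty\}$. Its inverse is $\lambda\mapsto\sum_I\lambda_I\Psi_I$.
\end{lemma}

\subsection{The sequence spaces}

Let $\cD_\mu$ be the set of dyadic rectangles of level $\mu$ in $[0,1)^d$. The rectangles of each shape tile this cube, so $\cD_\mu$ has $D_\mu=\binom{\mu+d-1}{d-1}2^\mu$ elements. In particular,
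\begin{equation}\label{count}
\sum_{\mu\le J}D_\mu<2D_J,\qquad D_{J+j}\le(1+j)^{d-1}2^jD_J\quad(j\ge0).
\end{equation}
Let $s^t_p$ be the space of sequences indexed by $\bigcup_\mu\cD_\mu$ with $\|\lambda\|_{t,p}<\infty$, and write
\[
\omega_n(t,p,q)=\omega_n(id:s^t_p\to s^0_q).
\]
The norm $\|\lambda\|_{t,p}$ increases with $t$ and with $p$, and
\begin{equation}\label{single}
|I|^{1/p-t}|\lambda_I|\le\|\lambda\|_{t,p},\qquad \|\lambda\|_{t,2}^2=\sum_I|I|^{1-2t}|\lambda_I|^2.
\end{equation}
Multiplying $\lambda_I$ by $|I|^{-\tau}$ shows that
\begin{equation}\label{lift}
\omega_n(id:s^t_p\to s^\tau_q)=\omega_n(t-\tau,p,q).
\end{equation}
Finally, $n\asymp D_J$ implies $N\asymp2^J$. By monotonicity, an upper bound $\omega_n\lesssim N^{-\gamma}$ for a bounded operator therefore follows once we find, for every $J\ge1$, some $k\lesssim D_J$ with $\omega_k\lesssim2^{-J\gamma}$.

\section{Weyl and Bernstein numbers in sequence spaces}\label{sec-seq}

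\subsection{Preparations}

Let $M$ be the maximal operator over axis-parallel rectangles. The Fefferman--Stein inequality \cite{FS}, applied in each variable, states that
\begin{equation}\label{fs}
\Big\|\Big(\sum_j(Mg_j)^2\Big)^{1/2}\Big\|_{L_q}\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L_q},\qquad1<q<\infty.
\end{equation}
It yields a refined Sobolev inequality.

\begin{lemma}\label{sob}
Let $1<p<q<\infty$, $\sigma=\frac1p-\frac1q$ and $\|\lambda\|_{t,p}=1$. Put
\[
m_I(\lambda)=|I|^t\Big(\frac1{|I|}\int_I(G_t\lambda)^p\Big)^\sigma.
\]
Then $\|\lambda\|_{0,q}\lesssim\sup\{m_I(\lambda):\lambda_I\ne0\}$.
\end{lemma}

\begin{proof}
Write $G=G_t\lambda$ and let $\delta$ be the supremum. For $\lambda_I\neq0$ let $E_I$ be the part of $I$ where $G^p$ is at most twice its average over $I$. Then $|E_I|\ge|I|/2$, so $\chi_I\le2M\chi_{E_I}$. On $E_I$ we have $|I|^tG^{p\sigma}\le2\delta$, that is, $1\le2\delta\,G^{-p\sigma}|I|^{-t}$. Hence
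\[
\Big(\sum_{\lambda_I\ne0}|\lambda_I|^2\chi_{E_I}\Big)^{1/2}\le2\delta\,G^{1-p\sigma}=2\delta\,G^{p/q}.
\]
Now \eqref{fs} gives $\|\lambda\|_{0,q}\lesssim\delta\,\|G^{p/q}\|_{L_q}=\delta$.
\end{proof}

Since $m_I(\lambda)\le|I|^{t-\sigma}$, the choice $t=\sigma$ gives the usual Sobolev inequality
\begin{equation}\label{sobolev}
\|\lambda\|_{0,q}\lesssim\|\lambda\|_{1/p-1/q,\,p},\qquad1<p\le q<\infty.
\end{equation}

Next let $F\subset s^0_2$ be a finite-dimensional subspace with an orthonormal basis $(e^j)$. Put $\kappa_I=|I|\sum_j|e^j_I|^2$. The Cauchy--Schwarz inequality and \eqref{single} give
\begin{equation}\label{trace}
\kappa_I=\max\big\{|I||\lambda_I|^2:\lambda\in F,\ \|\lambda\|_{0,2}=1\big\}\le1,\qquad\sum_I\kappa_I=\dim F.
\end{equation}

The following subspaces will provide all lower bounds.

\begin{lemma}\label{sub}
Let $2\le r<\infty$ and $n\ge2$. There are a level $\mu$ with $2^\mu\asymp N^{r/2}$ and a space $V$ of sequences supported on $\cD_\mu$ such that $\dim V\ge2n$ and $\|\lambda\|_{0,r}\lesssim\|\lambda\|_{0,1}$ on $V$.
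\end{lemma}

\begin{proof}
For each shape of level $\mu$ take the subspace from Lemma~\ref{flm} with $m=2^\mu$, and let $V$ be the direct sum. Its dimension is at least $c\binom{\mu+d-1}{d-1}2^{2\mu/r}$. Choose the least $\mu$ for which this number is at least $2n$. Then $2^{2\mu/r}\asymp N$. For $\lambda\in V$ let $g_\nu=\sum\lambda_I\chi_I$, summed over the rectangles of shape $\nu$. Minkowski's inequality, used twice, gives
\[
\|\lambda\|_{0,r}\le\Big(\sum_\nu\|g_\nu\|_{L_r}^2\Big)^{1/2}\le C\Big(\sum_\nu\|g_\nu\|_{L_1}^2\Big)^{1/2}\le C\|\lambda\|_{0,1}.\qedhere
\]
\end{proof}

\subsection{Two estimates for Bernstein numbers}

\begin{proposition}\label{A}
If $1<p<q<\infty$ and $t>\sigma=\frac1p-\frac1q$, then $b_n(t,p,q)\lesssim N^{-t}$.
\end{proposition}

\begin{proof}
Fix $J$ and let $\|\lambda\|_{t,p}=1$. Call $I$ \emph{heavy} for $\lambda$ if $m_I(\lambda)>2^{-Jt}$. For $I\in\cD_{J+j}$ this means that the average of $(G_t\lambda)^p$ over $I$ exceeds $2^{jt/\sigma}$. These averages add up to $D_{J+j}$, because each shape tiles the cube. By \eqref{count} and $t>\sigma$, the number of heavy rectangles is therefore at most
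\[
2D_J+\sum_{j\ge1}D_{J+j}\,2^{-jt/\sigma}\le k
\]
for an integer $k\lesssim D_J$ that does not depend on $\lambda$. Since $m_I(\lambda)\le|I|^{t-\sigma}$, all heavy rectangles lie in a fixed finite set.

Let $E\subset s^t_p$ have dimension $k+1$. On its unit sphere consider
\[
\phi_I(\lambda)=\lambda_I\,\big(m_I(\lambda)-2^{-Jt}\big)_+.
\]
These functions are odd and continuous. Only finitely many of them are not identically zero, and at most $k$ are non-zero at any point. By Lemma~\ref{borsuk} they have a common zero $\lambda$. Thus $m_I(\lambda)\le2^{-Jt}$ whenever $\lambda_I\ne0$, and Lemma~\ref{sob} gives $\|\lambda\|_{0,q}\lesssim2^{-Jt}$. Hence $b_{k+1}(t,p,q)\lesssim2^{-Jt}$.
\end{proof}

\begin{proposition}\label{B}
If $2<p<\infty$ and $0<t\ne\frac1p$, then $b_n(t,p,2)\lesssim N^{-\min\{t+1/2-1/p,\ tp/2\}}$.
\end{proposition}

\begin{proof}
Let $F\subset s^t_p$ have dimension $k=4D_J$, and suppose that $b\|\lambda\|_{t,p}\le\|\lambda\|_{0,2}$ on $F$ for some $b>0$. We split the sum $k=\sum_I\kappa_I$ in \eqref{trace} according to the level $\mu$ of $I$.

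The levels $\mu\le J$ contribute at most $k/2$, since $\kappa_I\le1$. For $J<\mu\le Jp/2$ we have $D_\mu\lesssim2^{\mu-J}k$, and $\kappa_I\le b^{-2}|I|^{1+2t-2/p}$ by \eqref{single}. The levels $\mu>Jp/2$ contribute at most
\[
2^{-Jtp}\sum_j\|e^j\|_{t,2}^2\le2^{-Jtp}\sum_j\|e^j\|_{t,p}^2\le2^{-Jtp}\,kb^{-2}.
\]
Adding up and multiplying by $b^2/k$, we obtain
\begin{equation}\label{geom}
b^2\lesssim2^{-J}\sum_{J<\mu\le Jp/2}2^{2\mu(1/p-t)}+2^{-Jtp}.
\end{equation}
The sum is geometric. The first term on the right is $\lesssim2^{-2J(t+1/2-1/p)}$ if $t>1/p$, and $\lesssim2^{-Jtp}$ if $t<1/p$.
\end{proof}

\subsection{The order of Weyl and Bernstein numbers}

\begin{theorem}\label{seq}
For admissible $(t,p,q)$ we have $x_n(t,p,q)\asymp N^{-\alpha}$ and $b_n(t,p,q)\asymp N^{-\beta}$.
\end{theorem}

\begin{proof}
\emph{Step 1. Lower bounds.} We regard the spaces $V$ of Lemma~\ref{sub} as Hilbert spaces with the norm $\|\cdot\|_{0,2}$. First take $r=P$. On $V$,
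\[
2^{-\mu t}\|\lambda\|_{t,p}\le\|\lambda\|_{0,P}\lesssim\|\lambda\|_{0,2}\lesssim\|\lambda\|_{0,q}.
\]
Hence $\omega_n(t,p,q)\gtrsim2^{-\mu t}\asymp N^{-tP/2}$. For $b_n$ this is the definition, and for $x_n$ it follows from \eqref{hilb} and the ideal property.

Now take $r=2$, so that $2^\mu\asymp N$ and $D_\mu\asymp n$. On $V$ we have $\|\lambda\|_{0,Q}\lesssim\|\lambda\|_{0,q}$ and, by \eqref{sobolev},
\begin{equation}\label{nik}
\|\lambda\|_{t,p}\le2^{\mu t}\|\lambda\|_{0,P}\lesssim N^{t+(1/u-1/P)_+}\|\lambda\|_{0,u},\qquad u\in\{2,Q\}.
\end{equation}
The choice $u=Q$ gives $b_n(t,p,q)\gtrsim N^{-t-(1/Q-1/P)_+}$.

If $F\subset V$ has codimension less than $n$, then $\dim F>n\asymp D_\mu$. By \eqref{trace} there are $I\in\cD_\mu$ and a unit vector $\lambda\in F$ with $|I||\lambda_I|^2\gtrsim1$. Then
\[
\|\lambda\|_{0,q}\gtrsim\|\lambda\|_{0,Q}\ge|I|^{1/Q}|\lambda_I|\gtrsim N^{1/2-1/Q}.
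\]
Together with \eqref{hilb}, and \eqref{nik} for $u=2$, this gives $x_n(t,p,q)\gtrsim N^{-(t+1/Q-1/P)}$.

\smallskip
\emph{Step 2. Upper bounds.} We distinguish the position of $q$ relative to $p$ and $2$.

(a) Let $q=p$, so that $\alpha=\beta=t$. The projection onto the levels $\mu\le J$ has rank less than $2D_J$, and it differs from $id:s^t_p\to s^0_p$ by at most $2^{-Jt}$ in norm. Hence $\omega_n\le a_n\lesssim N^{-t}$.

(b) Let $p\ne2$ and $\frac1q=\frac\theta2+\frac{1-\theta}p$ with $0<\theta\le1$. Put $\tau=t-t/\theta$, so that $\theta\tau+(1-\theta)t=0$. H\"older's inequality gives $G_0\lambda\le(G_\tau\lambda)^\theta(G_t\lambda)^{1-\theta}$, and then $\|\lambda\|_{0,q}\le\|\lambda\|_{\tau,2}^\theta\|\lambda\|_{t,p}^{1-\theta}$. Admissibility means that $t/\theta>\frac1p-\frac12$ if $p<2$, and that $0<t/\theta\ne\frac1p$ if $p>2$. In both cases $s^t_p$ embeds into $s^\tau_2$, and Lemma~\ref{inter} and \eqref{lift} yield
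\[
\omega_n(t,p,q)\le b_n(t/\theta,p,2)^\theta.
\]
For $p<2$ the right-hand side is $\lesssim N^{-t}$ by Proposition~\ref{A}. For $p>2$ it is $\lesssim N^{-\min\{t+1/q-1/p,\,tp/2\}}$ by Proposition~\ref{B}, since $\theta(\frac12-\frac1p)=\frac1q-\frac1p$.

(c) Let $q<\min(p,2)$. Raising $q$ to $\min(p,2)$ does not decrease $\omega_n$, and it affects neither admissibility nor $\alpha,\beta$. So (a) or (b) applies.

(d) Let $q>P$. Then $\beta=t$, and Proposition~\ref{A} gives the bound for $b_n$. Put $\tau=\frac1P-\frac1q$, so that $\alpha=t-\tau>\frac1p-\frac1P$. By \eqref{sobolev}, \eqref{lift} and then (a) or (b),
\[
x_n(t,p,q)\lesssim x_n(t-\tau,p,P)\lesssim N^{-(t-\tau)}.\qedhere
\]
\end{proof}

\begin{remark}
For $t=1/p$ the right-hand side of \eqref{geom} is $\lesssim J2^{-J}$. In the limiting case $Q<p$, $t=t_0$, the same proof therefore gives $N^{-\alpha}\lesssim\omega_n(t,p,q)\lesssim N^{-\alpha}(\log n)^\alpha$ with $\alpha=tp/2$. This case is excluded in \cite{Ng1}, and we do not determine its exact order.
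\end{remark}

\begin{remark}\label{credit}
(i) Bounding Bernstein numbers by the Borsuk--Ulam theorem and continuous thresholding goes back to \cite{DHM,DKLT}. See \cite{Du} for mixed smoothness and \cite{Ng2} for Besov spaces. The recovery of sparse vectors from Vandermonde measurements is classical, and the passage from $I$ to a large subset $E_I$ is a device of Frazier and Jawerth \cite{FJ}. What is particular to Proposition~\ref{A} is that the threshold is applied to $m_I(\lambda)$ rather than to $|\lambda_I|$. This gives the exact logarithm for all $t>\frac1p-\frac1q$ at once.

(ii) The trace argument in Proposition~\ref{B} is a Hilbert--Schmidt form of the $2$-summing estimates in \cite{Pi80,Ng1}. Lemma~\ref{inter} combines the inequality $x_n\le b_n$ for Hilbert targets \cite{Ng2} with a special case of the interpolation property in \cite{NS}. The direct sum over shapes in Lemma~\ref{sub} follows the small smoothness lower bound of \cite{Ng1}.

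(iii) The transfer in the next section is the standard one from \cite{Vy,NS,Ng1}. The factorization used there for $L_\infty$ is taken from \cite{Ng1}.
\end{remark}

\section{Proofs of the main results}\label{sec-proof}

\begin{lemma}\label{transfer}
If $1<p,q<\infty$ and $t>(\frac1p-\frac1q)_+$, then
\[
\omega_n\big(id:S^t_pH(\Omega)\to L_q(\Omega)\big)\asymp\omega_n(t,p,q).
\]
\end{lemma}

\begin{proof}
By the ideal property it suffices to factor each embedding through the other. We choose wavelets for which Lemma~\ref{wavelet} applies to both spaces.

\emph{Step 1.} Extension from $(0,1)$ by reflections of high order, followed by a cut-off, is a bounded operator on $H^t_p(\R)$, see \cite[2.9, 3.3.4]{Tr}. By Fubini's theorem it acts boundedly on $S^t_pH(\R^d)$ in each variable. Applied in all variables to $g$, it gives a function that depends only on $g|_\Omega$ and equals $g$ on $\Omega$. This defines a bounded linear extension operator $\mathcal E:S^t_pH(\Omega)\to S^t_pH(\R^d)$.

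The rectangles $I$ for which the support of $\Psi_I$ meets $\Omega$ lie in a fixed cube $[-2^a,2^a)^d$. Scaling this cube onto $[0,1)^d$ sends them to dyadic rectangles and changes the sequence norms by constant factors. Let $Wf\in s^t_p$ consist of the corresponding coefficients of $\mathcal Ef$, with zeros elsewhere. Let $Z:s^0_q\to L_q(\Omega)$ sum the corresponding wavelets on $\Omega$. Both maps are bounded, and $ZWf=f$.

\emph{Step 2.} If $a$ is large, then $\Psi_I$ is supported in $\Omega$ for all $I\subset[\frac14,\frac14+2^{-a})^d$. Scaling identifies these rectangles with $\bigcup_\mu\cD_\mu$. Let $Z':s^t_p\to S^t_pH(\Omega)$ sum these wavelets. Let $W':L_q(\Omega)\to s^0_q$ extend a function by zero and take these coefficients. Both maps are bounded, and $W'Z'\lambda=\lambda$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{main1} and \ref{main2}.} Combine Theorem~\ref{seq} with Lemma~\ref{transfer}.\qed

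\medskip
\noindent\textbf{Proof of Theorem \ref{main3}.} We use the maps $W,Z,Z'$ just constructed. By Lemma~\ref{wavelet} we may assume that $\|Z'\lambda\|_{L_u(\Omega)}\asymp\|\lambda\|_{0,u}$ for $u=\frac32$ and $u=2$.

\emph{Step 1. Proof of (i).} Take $V$ from Lemma~\ref{sub} with $r=2$, and let $F\subset V$ have codimension less than $n$. An $L_2(\Omega)$-orthonormal basis $(f_j)$ of $Z'F$ satisfies $\sum_j|f_j(x)|^2\ge n$ at some point $x$. So $Z'F$ contains some $f\neq0$ with $\|f\|_{L_\infty}\ge n^{1/2}\|f\|_{L_2}$. The lower bound follows from \eqref{hilb}, and \eqref{nik} with $u=2$.

For the upper bound choose $\tau>\frac12$ such that $t-\tau>\frac1p-\frac12$ if $p\le2$, and $t-\tau>\frac1p$ if $p>2$. The wavelets are uniformly bounded, and at each point $\lesssim2^{-\mu}D_\mu$ of those indexed by $\cD_\mu$ are non-zero. If $\lambda$ vanishes on the levels $\mu\le J$, the Cauchy--Schwarz inequality therefore gives
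\[
\|Z\lambda\|_{L_\infty}^2\lesssim\|\lambda\|_{\tau,2}^2\sum_{\mu>J}2^{-2\mu\tau}D_\mu\lesssim2^{-2J\tau}D_J\,\|\lambda\|_{\tau,2}^2.
\]
Hence $a_n(Z:s^\tau_2\to L_\infty(\Omega))\lesssim n^{1/2}N^{-\tau}$. Weyl numbers satisfy $x_{2n-1}(ST)\le x_n(S)\,x_n(T)$, see \cite[Section 2.4]{Pi87}. From $id=ZW$, \eqref{lift} and Theorem~\ref{seq} we obtain
\[
x_{2n-1}(id)\lesssim n^{1/2}N^{-\tau}x_n(t-\tau,p,2)\lesssim n^{1/2}N^{-(t+1/2-1/P)}.
\]

\emph{Step 2. Proof of (ii).} The upper bounds follow from $L_{\min(p,2)}(\Omega)\subset L_1(\Omega)$. If $\lambda$ lies in a space $V$ from Lemma~\ref{sub} and $f=Z'\lambda$, then
\[
\|f\|_{L_2}\lesssim\|f\|_{L_{3/2}}\le\|f\|_{L_1}^{1/3}\|f\|_{L_2}^{2/3}.
\]
Thus $\|f\|_{L_1}\gtrsim\|\lambda\|_{0,2}$. The lower bounds for $q=2$ in Theorem~\ref{seq} were obtained on these spaces $V$, so they hold for $L_1(\Omega)$ as well.\qed

\begin{thebibliography}{99}

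\bibitem{DHM} R. DeVore, R. Howard, C. Micchelli, Optimal nonlinear approximation, Manuscripta Math. 63 (1989), 469--478.

\bibitem{DKLT} R. DeVore, G. Kyriazis, D. Leviatan, V. M. Tikhomirov, Wavelet compression and nonlinear $n$-widths, Adv. Comput. Math. 1 (1993), 197--214.

\bibitem{Du} Dinh D\~ung, Continuous algorithms in $n$-term approximation and non-linear widths, J. Approx. Theory 102 (2000), 217--242.

\bibitem{FS} C. Fefferman, E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FLM} T. Figiel, J. Lindenstrauss, V. D. Milman, The dimension of almost spherical sections of convex bodies, Acta Math. 139 (1977), 53--94.

\bibitem{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Ga} E. M. Galeev, Bernstein diameters for the classes of periodic functions of several variables, Math. Balkanica 5 (1991), 229--244.

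\bibitem{Ka} B. S. Kashin, The widths of certain finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem{Ko} H. K\"onig, Eigenvalue Distribution of Compact Operators, Birkh\"auser, Basel, 1986.

\bibitem{Lu} C. Lubitz, Weylzahlen von Diagonaloperatoren und Sobolev-Einbettungen, Bonner Math. Schriften 144, Bonn, 1982.

\bibitem{Ma} J. Matou\v{s}ek, Using the Borsuk--Ulam Theorem, Springer, Berlin, 2003.

\bibitem{Ng2} V. K. Nguyen, Bernstein numbers of embeddings of isotropic and dominating mixed Besov spaces, arXiv:1411.7246.

\bibitem{Ng1} V. K. Nguyen, Weyl and Bernstein numbers of embeddings of Sobolev spaces with dominating mixed smoothness, arXiv:1506.00115.

\bibitem{NS} V. K. Nguyen, W. Sickel, Weyl numbers of embeddings of tensor product Besov spaces, arXiv:1409.7565.

\bibitem{Pi80} A. Pietsch, Weyl numbers and eigenvalues of operators in Banach spaces, Math. Ann. 247 (1980), 149--168.

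\bibitem{Pi87} A. Pietsch, Eigenvalues and $s$-Numbers, Cambridge University Press, Cambridge, 1987.

\bibitem{Pi08} A. Pietsch, Bad properties of the Bernstein numbers, Studia Math. 184 (2008), 263--269.

\bibitem{ST} H.-J. Schmeisser, H. Triebel, Topics in Fourier Analysis and Function Spaces, Wiley, Chichester, 1987.

\bibitem{Tr} H. Triebel, Theory of Function Spaces, Birkh\"auser, Basel, 1983.

\bibitem{Vy} J. Vyb\'iral, Function spaces with dominating mixed smoothness, Dissertationes Math. 436 (2006).

\end{thebibliography}

\end{document}
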